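\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
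\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}(r,\bC)}
\newcommand{\rat}{\mathrm{rat}}

\begin{document}

\title[Quantum curves for arbitrary Higgs bundles]{Quantum Curves for Arbitrary Higgs Bundles\\ and the Square Root of the Planck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitrescu and Mulase quantize each point of the $\SL$-Hitchin section by an $\hbar$-family of opers whose semi-classical limit is the spectral curve. We quantize \emph{every} $\SL$-Higgs bundle on a curve of genus at least $2$, with no condition on stability or on the spectral curve. The quantization is a family of $\hbar$-connections, algebraic in a root of $\hbar$ and defined for all its values, that converges to the Higgs bundle with error $O(\hbar^{1/2})$. The exponent $1/2$ is optimal. If the Higgs field is regular at one point, then $\hbar^{1/2}$ is the only root needed, and no root is needed exactly when all direct summands have degree zero. This analogue of Weil's criterion holds for all Higgs bundles of rank $2$, and it fails in every rank $r\ge 3$.
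\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the quantization of Higgs bundles extends beyond the Hitchin section. Throughout, $C$ is a smooth complex projective curve of genus $g\ge 2$.

In \cite{DM}, a quantum curve is a Rees $\cD$-module on $C$, realized as a family of vector bundles with $\hbar$-connections. To each point $(E_0,\phi(\mathbf q))$ of the Hitchin section, Dumitrescu and Mulase attach a family of opers $(E_\hbar,\hbar\nabla^\hbar(\mathbf q))$, $\hbar\in\bC$, which equals that Higgs bundle at $\hbar=0$. Their main theorem \cite[Theorem~3.11]{DM} identifies the semi-classical limit of the family with the spectral curve $\det(\eta+\phi(\mathbf q))=0$, where $\eta$ is the tautological form on $T^*C$. Thus one Higgs bundle in each Hitchin fiber is quantized.

\begin{quest}\label{quest}
Which Higgs bundles are limits of $\hbar$-connections, and at what rate? Which of them are limits of Rees $\cD$-modules, where only integral powers of $\hbar$ occur?
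\end{quest}

The constructions known to us assume stability or smoothness. Non-Abelian Hodge theory quantizes polystable Higgs bundles, and Simpson's local product theorem for the Hodge moduli space treats semistable ones near $\hbar=0$ \cite{S1}. Gaiotto's conformal limit \cite{G} was established on the Hitchin section in \cite{DFKMMN}. Collier and Wentworth \cite{CW} extended it to Higgs bundles with stable $\bC^*$-limit, and Kwong \cite{K} to some further stable ones. Formal quantizations of line bundles on smooth spectral curves are studied in \cite{Ar,BGKP}, and Petit \cite{P} constructs a deformation quantization module supported on a spectral curve. For unstable Higgs bundles, a dimension estimate of Beilinson and Drinfeld \cite{BD} implies that they lie in the closure of the locus $\hbar\neq0$. It gives no rate of convergence.

We answer the first part of Question~\ref{quest} with the optimal uniform rate, and the second part for all generically regular Higgs fields. Say that $(E,\phi)$ satisfies \emph{Weil's condition} if each of its direct summands, as a Higgs bundle, has degree $0$. For $\phi=0$ this is the criterion of Weil and Atiyah for the existence of a holomorphic connection \cite{At,W}. Our results on $\SL$-Higgs bundles are as follows.

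\begin{itemize}
\item Every Higgs bundle is the fiber at $t=0$ of an algebraic family of $\hbar$-connections, with
\[
\hbar=t^{2k},\qquad t\in\bC,
\]
that is constant modulo $t^k=\hbar^{1/2}$, for some $k\ge1$. Its semi-classical limit is $\det(\eta+\phi)=0$. Whenever Weil's condition fails, the exponent $1/2$ cannot be raised. This is the main result, Theorem~\ref{thm:main}. Near $\hbar=0$, existence with this rate holds for every semisimple group.

\item If $\phi$ is regular at one point of $C$, one can take $k=1$. Such a Higgs bundle is the limit of a Rees $\cD$-module if and only if it satisfies Weil's condition (Theorem~\ref{thm:regular}). The spectral curve may be singular, reducible or non-reduced. On the Hitchin section, $\phi$ is regular at every point.

\item Weil's condition characterizes limits of Rees $\cD$-modules in rank $2$ (Corollary~\ref{cor:rank2}), and in no higher rank (Theorem~\ref{thm:example}).
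\end{itemize}

Here is the origin of the square root. The parameter $\hbar$ is a value of a moment map, in the direction of the character $\chi$ that defines the determinant line bundle. If $\hbar$ vanished to order greater than $2$ at a Higgs bundle, then $|\chi|$ would vary exponentially fast along nearby orbits. An algebraic function cannot do this. For generically regular Higgs fields we use a direct construction instead. We move the sheets of the spectral curve apart by small holomorphic differentials, and cancel the obstructions coming from their degrees at the points where they cross.

Section~\ref{sect:Rees} contains the definitions and the obstruction from Weil's condition. The main theorem is proved in Section~\ref{sect:main}. Generically regular Higgs fields are treated in Section~\ref{sect:regular}, and the counterexample is given in Section~\ref{sect:example}.

Our families are not canonical. We do not know whether $k=1$ always suffices when $r\ge3$ and $\phi\ne0$ is nowhere regular.

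\section{Rees $\cD$-modules and quantization of Higgs bundles}\label{sect:Rees}

An \emph{$\hbar$-connection} is a map $\nabla\colon E\to E\otimes K_C$ with $\nabla(fs)=f\nabla s+\hbar\, s\otimes df$. For $\hbar=0$ it is a Higgs field. In the $\SL$ case, $\det E$ is trivialized and $\nabla$ induces $\hbar d$ on it. We write $\End_0$ for traceless endomorphisms. An object is \emph{simple} if its endomorphisms are scalars. A matrix is \emph{regular} if it has a cyclic vector.

\begin{Def}[quantization]
A \emph{quantization of index $m$} of an $\SL$-Higgs bundle $(E,\phi)$ is an algebraic $\SL$-bundle $\cE$ on $C\times\mathbb A^1_t$, with an $\hbar$-connection along $C$ for $\hbar=t^m$, whose fiber at $t=0$ is $(E,\phi)$. It has \emph{error} $O(\hbar^{k/m})$, where $1\le k\le m$, if it is isomorphic to the constant family modulo $t^k$. Replacing $\mathbb A^1$ by a small disc or by $\operatorname{Spec}\bC[[t]]$ gives \emph{local} and \emph{formal} quantizations.
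\end{Def}

A quantization of index $1$ is a Rees $\cD$-module of the kind constructed in \cite[Section~3]{DM}. Index $m$ means that $\hbar^{1/m}$ has been adjoined to the coefficients.

\begin{prop}[semi-classical limit]\label{prop:SCL}
Consider a quantization of $(E,\phi)$ of index $m$ with error $O(\hbar^{k/m})$. In a local coordinate $x$, with $y=S_0'(x)$,
\begin{equation}\label{SCL}
\det\Big(\lim_{t\to0}e^{-S_0/\hbar}\,\nabla_{d/dx}\,e^{S_0/\hbar}\Big)=\det(y+\phi).
\end{equation}
Near a point where $\phi$ is regular, and for small $t$, the system $\nabla\Psi=0$ is equivalent to a scalar equation $\sum_\ell a_\ell(x,t)(\hbar\, d/dx)^{r-\ell}\psi=0$ with
\[
\sum_\ell a_\ell(x,t)\,y^{r-\ell}=\det(y+\phi)+O(t^k).
\]
\end{prop}

\begin{proof}
In a suitable local frame, $\nabla_{d/dx}=\hbar\,d/dx+\phi+O(t^k)$. This gives \eqref{SCL}. Let $v$ be a constant covector that is cyclic for $\phi$ at the given point, and put $\psi=v\Psi$. Then $(\hbar\,d/dx)^j\psi=v_j\Psi$ with $v_j=v(-\phi)^j+O(t^k)$. The covectors $v_0,\dots,v_{r-1}$ form a frame. Expand $v_r$ in this frame and apply the Cayley--Hamilton theorem to $-\phi$.
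\end{proof}

Let $\bar\partial+\partial$ be a smooth connection on $E$ compatible with its holomorphic structure, with curvature $\Omega$. A formal quantization that is constant modulo $t^k$ can be written on the smooth bundle $E$ as $(\bar\partial+\beta,\ \hbar\partial+\phi+\psi)$. Here $\beta$ and $\psi$ are power series in $t$, divisible by $t^k$, whose coefficients are $\End E$-valued forms of type $(0,1)$ and $(1,0)$. The two operators anticommute, which means that
\begin{equation}\label{MC}
\hbar\Omega+\bar\partial\psi+[\beta,\phi]+\hbar\,\partial\beta+[\beta,\psi]=0.
\end{equation}

\begin{prop}[Weil's obstruction]\label{prop:Weil}
Suppose that $(E,\phi)$ violates Weil's condition. If a formal quantization of index $m$ is constant modulo $t^k$, then $m\ge 2k$.
\end{prop}

\begin{proof}
Let $\Pi$ be the projector onto a summand $E'$ with $\deg E'\neq0$. Choose $\partial$ so that $\Pi$ is parallel. Multiply \eqref{MC} by $\Pi$, take the trace, and integrate over $C$. The three middle terms disappear, by Stokes' theorem and $[\Pi,\phi]=0$. Hence $t^m\deg E'\equiv0\bmod t^{2k}$.
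\end{proof}

We use two known facts about the stack $\Bun_G$ of all $G$-bundles on $C$, where $G$ is connected and semisimple. Each point of $\Bun_G$ has an open neighborhood $[Y_1/\mathrm{GL}_N]$, with $Y_1$ smooth and quasi-projective. Let $Y\to Y_1$ be the determinant line bundle with its zero section removed. Put $H=\mathrm{GL}_N\times\bC^*$, and let $\chi\colon H\to\bC^*$ be the projection. The neighborhood is then $[Y/H]$. Let $\mu\colon T^*Y\to\fh^*$ be the moment map.

\begin{itemize}
\item[(F1)] The stack of connections is the cotangent bundle of $\Bun_G$ twisted by the determinant line bundle (\cite{F}, \cite[Section~4]{BF}). Explicitly, for a non-zero multiple $\lambda$ of $d\chi$, the stack of $\hbar$-connections on bundles in $[Y/H]$, with $\hbar$ variable, is $[Z/H]$. Here
\[
Z=\mu^{-1}(\bC\lambda),\qquad \mu|_Z=\hbar\lambda .
\]
\item[(F2)] For $n>0$, the locus $Y^{(n)}\subset Y$ of points with $n$-dimensional stabilizer has codimension greater than $n$ \cite[Section~1.1.1 and Proposition~2.1.2]{BD}.
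\end{itemize}

Let $Z^\circ\subset Z$ be the open set of points with finite stabilizer. The image of $d\mu$ at a point is the annihilator of the Lie algebra of its stabilizer. Therefore $Z^\circ$ is smooth, and $\hbar$ is a submersion on it. For $G=\SL$, the points of $Z^\circ$ are the simple $\hbar$-connections. The following dimension count is standard; compare \cite{BD,CB}.

\begin{lem}\label{lem:dense}
The part of $Z$ over $Y^{(0)}$ is dense in $Z$. In particular, $Z^\circ$ is dense.
\end{lem}

\begin{proof}
Since $Z$ is cut out by $\dim H-1$ equations, its components have dimension at least $2\dim Y-\dim H+1$. Its fibers over $Y^{(n)}$ have dimension at most $\dim Y-\dim H+n+1$. By (F2), the part over $Y^{(n)}$ has dimension at most $2\dim Y-\dim H$ when $n>0$.
\end{proof}

\section{Quantization of an arbitrary Higgs bundle}\label{sect:main}

\subsection{The vanishing order of a moment map}

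The group in the next theorem need not be reductive, nor need the stabilizer of $x_0$. This matters because the automorphism groups of unstable Higgs bundles can have large unipotent radicals.

\begin{thm}[square root bound]\label{thm:moment}
Let a linear algebraic group $H$ act on a smooth complex algebraic symplectic variety $(X,\omega)$, with equivariant moment map $\mu$. Let $\lambda\ne0$ be a multiple of $d\chi$, for a character $\chi\colon H\to\bC^*$. Let $Z^\circ$ be the set of points of $\mu^{-1}(\bC\lambda)$ with finite stabilizer, and let $x_0\in\mu^{-1}(0)$ lie in its closure. Then there are $k\ge1$ and a holomorphic arc $x(t)$, lying in $Z^\circ$ for $t\neq0$, such that
\[
\mu(x(t))=t^{2k}\lambda,\qquad x(t)\equiv x_0\bmod t^k .
\]
\end{thm}

\begin{proof}
Let $Z$ be the closure of $Z^\circ$, and write $\mu|_Z=\hbar\lambda$. As above, $Z^\circ$ is smooth of pure dimension $d=\dim X-\dim H+1$, and $\hbar$ is a submersion on it. All orbits in $Z^\circ$ have the same dimension, so they are closed in $Z^\circ$. Hence every orbit map $H\to Z^\circ$ is proper.

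Embed an affine neighborhood of $x_0$ as a closed subvariety of $\bC^n$, with $x_0=0$. We write $\lesssim$ for an inequality up to a constant factor. The main step is to prove, for $b>0$:
\begin{equation}\label{claim}
\text{if $|\hbar(x)|\lesssim|x|^{b}$ on $Z$ near $0$, then $b\le2$.}
\end{equation}

\emph{Step 1: an upper bound for $d\hbar$.}
Choose a linear map $p\colon\bC^n\to\bC^d$ whose kernel meets the tangent cone of $Z$ only at $0$. Near the origin, $p|_Z$ is a finite branched covering, and $|x|\lesssim|p(x)|$ on $Z\cap\{|x|\le\epsilon\}$ for a small fixed $\epsilon$. Choose a hypersurface germ in $(\bC^d,0)$ that contains the branch locus and the image of $Z\setminus Z^\circ$. Choose a unit vector $w$ outside its tangent cone. There is $c>0$ such that, for all small $s>0$, the ball of radius $2cs$ about $sw$ misses the hypersurface.

Over this ball, the covering is a union of holomorphic sections of $p$ with values in $Z^\circ$. On each of them, $|\hbar|\lesssim s^b$. Put
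\[
B_s=\{x\in Z:\ |x|\le\epsilon,\ |p(x)-sw|\le cs\}.
\]
This is a compact subset of $Z^\circ$ on which $|x|\lesssim s$. Cauchy's estimate on each section gives
\begin{equation}\label{upper}
|d\hbar(v)|\lesssim s^{b-1}|v|,\qquad x\in B_s,\quad v\in T_xZ^\circ .
\end{equation}

\emph{Step 2: a point where $\chi$ varies slowly.}
By properness of the orbit maps, the number
\[
\max\{|\chi(h)|:\ x\in B_s,\ p(x)=sw,\ hx\in B_s\}
\]
is finite. It is a semi-algebraic function of $s$. So it is at most $s^{-a}$ for some $a>0$ and all small $s$ \cite[Section~2.6]{BCR}. Choose $x_s\in B_s$ with $p(x_s)=sw$. On the compact set $\{h\in H: hx_s\in B_s\}$, maximize
\[
\log|\chi(h)|-\kappa\,|p(hx_s)-sw|^2,\qquad \kappa=\frac{(a+1)\log(1/s)}{(cs)^2}.
\]
This function is $0$ at $h=1$, and it is negative where $|p(hx_s)-sw|=cs$. The maximum is therefore attained at an interior point $h$. Put $x=hx_s$, and differentiate along $\xi$ and $i\xi$, for $\xi\in\fh$. We obtain
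\begin{equation}\label{slow}
|\lambda(\xi)|\lesssim s^{-1}\log(1/s)\,|\xi\cdot x|,\qquad \xi\in\fh .
\end{equation}

\emph{Step 3: a lower bound for $d\hbar$.}
By \eqref{slow}, the functional $\xi\cdot x\mapsto\lambda(\xi)$ extends to $T_xX$ with norm $\lesssim s^{-1}\log(1/s)$. The form $\omega$ is uniformly non-degenerate near $x_0$. So there is $v\in T_xX$ with
\[
|v|\lesssim s^{-1}\log(1/s),\qquad \omega(\xi\cdot x,v)=\lambda(\xi)\quad\text{for all }\xi\in\fh .
\]
The last equation says that $d\mu(v)=\lambda$. Thus $v\in T_xZ^\circ$ and $d\hbar(v)=1$. Now \eqref{upper} gives $1\lesssim s^{b-2}\log(1/s)$ as $s\to0$. This proves \eqref{claim}.

\emph{Step 4: the arc.}
Take a resolution of $Z$ on which the maximal ideal of $x_0$ becomes the ideal of a divisor $\sum n_iD_i$, with $n_i>0$. Let $k_i>0$ be the order of $\hbar$ along $D_i$, and let $b=\min k_i/n_i$. The fiber over $x_0$ is compact, so $|\hbar|\lesssim|x|^b$ near $x_0$. By \eqref{claim}, $k_i\le 2n_i$ for some $i$.

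Take a general disc transverse to $D_i$ at a general point. Its image $x(\tau)$ lies in $Z^\circ$ for $\tau\neq0$. In a suitable coordinate, $\hbar=\tau^{k_i}$ and $x(\tau)=O(\tau^{n_i})$. Put $\tau=t^2$ and $k=k_i$.
\end{proof}

\subsection{From arcs to algebraic families}

The opers of \cite{DM} exist for all $\hbar\in\bC$. The next statement gives the same property to our families.

\begin{prop}[algebraic approximation]\label{prop:approx}
Consider a formal quantization of index $m$ of an $\SL$-Higgs bundle $(E,\phi)$, whose generic fiber is simple. For every $N\ge1$, it agrees modulo $t^N$ with a quantization of index $m$ over $\mathbb A^1$.
\end{prop}

\begin{proof}
Lift the family to a $\bC[[t]]$-point of $Z$. Its generic point is a smooth point of the $\bC((t))$-variety $Z\cap\{\hbar=t^m\}$. So each of its $t$-adic neighborhoods is Zariski dense in a component of that variety. By Lemma~\ref{lem:dense}, after a change of order $t^N$ we may assume that the generic fiber of the underlying \emph{vector bundle} $\cE$ is simple.

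Choose a line bundle $M$ of large degree, so that $E\otimes M$ is globally generated and $H^1(E\otimes M)=0$. Then $r-1$ general sections of $E\otimes M$ are everywhere independent, and they lift to $\cE\otimes M$. Thus $\cE$ is given by a formal arc $\hat w(t)$ in the vector space $W$ of extensions
\[
0\longrightarrow (M^{-1})^{\oplus(r-1)}\longrightarrow E_w\longrightarrow M^{r-1}\longrightarrow0 .
\]

We claim that the closed set $W'$ where $E_w$ is not simple has codimension at least $2$. Where $H^1(E_w\otimes M)=0$, the same lifting of sections shows that $W\to\Bun_{\SL}$ is smooth, and (F2) applies. Elsewhere there is a non-zero map $E_w\to K_CM^{-1}$. It restricts to a non-zero $\alpha\in H^0(K_C)^{r-1}$, and $w$ lies in the kernel of the surjection $\alpha_*\colon W\to H^1(K_CM^{-r})$. Such $w$ form a set of codimension at least $h^0(M^r)-(r-1)g\ge2$. This proves the claim.

The direct image of the Atiyah sequence over $W$ yields a matrix $A(w)$ and a vector $b(w)$ of polynomials with the following properties. After any base change, the $\hbar$-connections on $E_w$ are the solutions $v$ of
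\[
A(w)v=\hbar\, b(w).
\]
The cokernel of $A(w)$ is $H^1(\End_0E_w\otimes K_C)$, so $A(w)$ is surjective outside $W'$. Our formal family is a solution $(\hat w,\hat v)$, and some maximal minor of $A(\hat w)$ has finite order $e$ in $t$.

Choose polynomials $w(t)\equiv\hat w$ and $v(t)\equiv\hat v$ modulo $t^{N+e}$. Add $t^{N+e}$ times a general vector to $w(t)$. By the claim, $w(t)\notin W'$ for all $t\neq0$. The cokernel of $A(w(t))$ over $\bC[t]$ is then supported at $0$. It is killed by the chosen minor, hence by $t^e$. The error $t^mb(w)-A(w)v$ is divisible by $t^{N+e}$, so it equals $t^NA(w)v_1$ for a polynomial vector $v_1$. The pair $(w,v+t^Nv_1)$ is the required family.
\end{proof}

\begin{thm}[quantization of all Higgs bundles]\label{thm:main}
Let $C$ have genus $g\ge2$.
\begin{enumerate}
\item Every $\SL$-Higgs bundle $(E,\phi)$ on $C$ has a quantization with error $O(\hbar^{1/2})$. Its semi-classical limit is the spectral curve $\det(\eta+\phi)=0$.
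\item If $(E,\phi)$ violates Weil's condition, then no quantization of it, even a formal one, has error $O(\hbar^\nu)$ with $\nu>1/2$.
\item For every connected semisimple group $G$, every $G$-Higgs bundle on $C$ has a local quantization with error $O(\hbar^{1/2})$.
\end{enumerate}
\end{thm}

\begin{proof}
By (F1) and Lemma~\ref{lem:dense}, Theorem~\ref{thm:moment} applies to $X=T^*Y$ at a point representing the Higgs bundle. This gives (3). For $G=\SL$ the resulting family is generically simple, so Propositions~\ref{prop:approx} and~\ref{prop:SCL} give (1). Statement (2) is Proposition~\ref{prop:Weil}.
\end{proof}

\begin{ex}[zero Higgs field]\label{ex:zero}
For $\phi=0$ the square root can be seen directly, using the connection defined by a theta function (compare \cite{F}). A rational section of the determinant line bundle gives a rational function $\Theta\neq0$ on $Y$ with $\Theta(hy)=\chi(h)\Theta(y)$. Then $\mu(c\,d\log\Theta)=\lambda$ for a constant $c$. Along a general smooth arc $y(t)$ through a point representing $E$, the covector $d\log\Theta$ has at most a simple pole. Hence $(y(t),\,ct^2d\log\Theta)$ is a generically simple local quantization of $(E,0)$. By Proposition~\ref{prop:approx}, $(E,0)$ has a quantization of index $2$.
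\end{ex}

\begin{rem}
The genus hypothesis is needed. On an elliptic curve, take $(L,\alpha)\oplus(L^{-1},-\alpha)$ with $\alpha\neq0$ and $\deg L\neq0$. The two eigenvalues never meet, so the splitting extends uniquely to any formal quantization. This is impossible, because a bundle with a connection has degree $0$.
\end{rem}

\section{Generically regular Higgs fields}\label{sect:regular}

We now assume that $\phi$ is regular at one point, hence at all but finitely many. By Proposition~\ref{prop:SCL}, its quantizations are given near a general point by scalar operators of order $r$, as opers are.

\begin{thm}[Weil's criterion for quantum curves]\label{thm:regular}
Let $(E,\phi)$ be an $\SL$-Higgs bundle such that $\phi$ is regular at some point of $C$. Then it has a quantization of index $2$. It has a quantization of index $1$ if and only if it satisfies Weil's condition.
\end{thm}

\subsection{A filtration with simple quotients}

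Factor the characteristic polynomial of $\phi$ as $\prod_j f_j^{n_j}$, with distinct monic irreducible $f_j$. The generic fiber of $E$ is a cyclic $\bC(C)[y]$-module. Hence the $\phi$-invariant subbundles are exactly the kernels of $\prod_j f_j(\phi)^{a_j}$, with $0\le a_j\le n_j$. In particular, if $c_F$ is the characteristic polynomial of $\phi$ on an invariant subbundle $F$, then
\begin{equation}\label{kernel}
F=\ker c_F(\phi).
\end{equation}
The proof of the next lemma uses the polyhedra of submodular optimization \cite{E}.

\begin{lem}\label{lem:filtration}
If $(E,\phi)$ is indecomposable, of any degree, it has a filtration by invariant subbundles whose quotients $G_i$ have these properties.
\begin{enumerate}
\item Each $G_i$ is a simple Higgs bundle with square-free characteristic polynomial.
\item The graph that joins two quotients when they share a factor $f_j$ is connected.
\end{enumerate}
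\end{lem}

\begin{proof}
Let $I$ be the disjoint union of the chains $I_j=\{(j,1)<\dots<(j,n_j)\}$. Invariant subbundles $F_J$ correspond to lower sets $J\subset I$. Put $d(J)=\deg F_J$. Since $F_J+F_{J'}$ has finite colength in $F_{J\cup J'}$, we have
\begin{equation}\label{super}
d(J)+d(J')\le d(J\cap J')+d(J\cup J').
\end{equation}
For $w\in\mathbb R^I$ write $w(J)=\sum_{i\in J}w_i$. Let $\Delta$ be the polyhedron defined by $w(I)=d(I)$ and $w(J)\ge d(J)$ for all lower sets $J$. The degrees of the quotients of a maximal chain of invariant subbundles give a point of $\Delta$. Indeed, the chain induces a filtration of $F_J$ whose non-zero quotients are subsheaves of full rank in the quotients labelled by $J$.

Let $S\neq\varnothing,I$ be a union of some of the $I_j$. Chains through $F_S$ and through $F_{I\setminus S}$ give $w(S)=d(S)$ and $w(S)=d(I)-d(I\setminus S)$, respectively. These numbers differ, because $E\neq F_S\oplus F_{I\setminus S}$. Since $\Delta$ is convex, it contains a point $w^0$ with $w^0(S)\notin\mathbb Z$ for all such $S$.

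Among the $w\in\Delta$ with $w(I_j)=w^0(I_j)$ for all $j$, choose one that minimizes
\[
\sum_{j,a}w(\{(j,1),\dots,(j,a)\}).
\]
This linear function is bounded below on $\Delta$, so the minimum exists. Call a lower set $J$ \emph{tight} if $w(J)=d(J)$. By \eqref{super}, tight sets are closed under union and intersection. For $a<n_j$, some tight set contains $(j,a)$ but not $(j,a+1)$. Otherwise we could move a little weight from $(j,a)$ to $(j,a+1)$ and lower the minimum.

Take a maximal chain $J_0\subset J_1\subset\cdots$ of tight sets, and put $G_i=F_{J_i}/F_{J_{i-1}}$. If $J$ is tight, so is $(J\cap J_i)\cup J_{i-1}$. Hence $J$ is a union of blocks $J_i\setminus J_{i-1}$. It follows that each block meets each $I_j$ at most once, so $G_i$ has square-free characteristic polynomial.

A decomposition of $G_i$ would give lower sets $J,J'$ strictly between $J_{i-1}$ and $J_i$, with $d(J)+d(J')=w(J)+w(J')$. Both would be tight, contradicting maximality. So the endomorphism algebra of $G_i$ is local. It embeds in a product of fields, so it is $\bC$. Finally, if the graph were disconnected, some $S$ as above would be a union of blocks. Then $w(S)$ would be an integer.
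\end{proof}

\subsection{Separation of the sheets}

Decompose $(E,\phi)$ into indecomposable summands. By cyclicity, different summands share no factor $f_j$. Place their filtrations from Lemma~\ref{lem:filtration} one after another. This gives
\[
0=F_0\subset F_1\subset\dots\subset F_n=E,\qquad G_i=F_i/F_{i-1}.
\]
Call $(i,i')$, with $i<i'$, an \emph{inner edge} if $G_i$ and $G_{i'}$ share a factor $f_j$ that occurs in no quotient between them. Fix one such factor for each inner edge. Call $(i,i+1)$ an \emph{outer edge} if $G_i$ and $G_{i+1}$ belong to different summands. These edges form a connected graph on $\{1,\dots,n\}$.

Let $Q_0\subset C$ be a non-empty finite set outside which $\phi$ is regular and $\prod f_j$ has simple roots. Choose general $\alpha_i\in H^0(K_C)$ with $\sum(\rank G_i)\alpha_i=0$. For each inner edge $e=(i,i')$, choose a zero $q_e$ of $\alpha_i-\alpha_{i'}\ne0$. Since $K_C$ has positive degree and no base points, the $q_e$ exist, are distinct, and lie outside $Q_0$. Put $Q=Q_0\cup\{q_e\}$ and $U=C\setminus Q$.

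We need several bundles of Lie subalgebras of $\fg=\End_0E$. Let $\fp$ be the stabilizer of the filtration $F_\bullet$, and let $\fn$ be its nilradical. Over $C\setminus Q_0$ we have $E=\bigoplus_j\ker f_j(\phi)^{n_j}$. Accordingly, $\fp=\fb\oplus\fb'$ splits into its block diagonal and off-diagonal parts, and $\ad\phi$ is invertible on $\fb'$. Near each $q\in Q$ define $\fp_q\supset\fp_q^0$ as follows.
\begin{itemize}
\item For $q\in Q_0$, let $\fp_q^0=\fp$. Let $\fp_q$ be the stabilizer of those $F_i$ for which $(i,i+1)$ is not an outer edge.
\item For $q=q_e$, let $\fp_q^0=\fb$. This is the stabilizer of all the subbundles $\ker f_j(\phi)^a$. Let $S\subset G_i$ and $S'\subset G_{i'}$ be the local summands belonging to the factor $f_j$ of $e$. They are consecutive quotients of the flag $\ker f_j(\phi)^\bullet$. Define $\fp_q$ by omitting the step between them. In a local splitting, $\fp_q=\fb\oplus\Hom(S,S')$.
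\end{itemize}

Choose a section $A$ of $\fb K_C$ on the affine curve $U$ that induces the scalar $\alpha_i$ on each $G_i$. For $q\in Q$, choose a germ $A_q$ of $\fp_q^0K_C$, holomorphic at $q$, with the same property. Its blocks above the diagonal are free, and they will be specified below. Put $\phi_q=\phi+tA_q$.

Over $\bC(C)[[t]]$, the fields $\phi+tA$ and $\phi_q$ have the same characteristic polynomial and a common cyclic vector. Matching their cyclic bases gives $T_q\equiv1\bmod t$ with
\[
T_q(\phi+tA)T_q^{-1}=\phi_q .
\]
Rescale $T_q$ so that $\det T_q=1$. Suppose that both fields preserve a subbundle $F$ and have the same characteristic polynomial on it. By \eqref{kernel}, $F[[t]]$ is the kernel of this polynomial evaluated at either field, so $T_q$ preserves it. Therefore $\log T_q$ takes values in $\fp_q^0$.

The $T_q$ glue $(E|_U,\phi+tA)$ to the germs $(E,\phi_q)$. The result is a formal deformation $(E_t,\phi_t)$ of $(E,\phi)$, in which the spectral curve of $G_i$ is translated by $t\alpha_i$.

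\subsection{The linearized equation}

We write a subscript ``rat'' for rational sections, and $\cP_q$ for principal parts at $q$. Put
\[
V=\Big(H^0(U,\fb K_C)\oplus\bigoplus_{q\in Q}\fp_{q,\rat}\Big)[[t]],\qquad
V'=\Big(\bigoplus_{q\in Q}\cP_q(\fp_qK_C)\Big)[[t]].
\]
Define $V_0\subset V$ and $V_0'\subset V'$ in the same way, using $\fp_q^0$. The map
\[
\cL\colon V\to V',\qquad \cL(a,\gamma)=\big(T_qaT_q^{-1}+[\gamma_q,\phi_q]\big)_{q\in Q},
\]
sends $V_0$ to $V_0'$.

\begin{lem}\label{lem:linear}
For a suitable choice of the $A_q$, we have $tV'\subset\im\cL$. If $(E,\phi)$ is indecomposable, then also $V_0'\subset\im\cL$.
\end{lem}

\begin{proof}
Let $\Lambda=\{(x_i)\in\bC[[t]]^n:\sum x_i=0\}$, and let $\epsilon_i$ be the standard basis of $\bC^n$. Define $\rho\colon V_0'\to\Lambda$ by
\[
\rho_i(v)=\sum_{q\in Q}\Res_q\tr_{G_i}v_q .
\]

\emph{Step 1: $\ker\rho=\cL(V_0)$.}
The residue theorem gives $\rho\cL=0$ on $V_0$. The modules are $t$-adically complete and $\Lambda$ is torsion-free, so it suffices to prove the opposite inclusion modulo $t$.

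First replace $\fb$ by $\fp$ everywhere in $V_0$ and $V_0'$. The cokernel modulo $t$ is then $H^1(\fp K_C)/[\phi,H^1(\fp)]$. By Serre duality, its dual consists of the $\xi\in H^0(\fg/\fn)$ with $[\phi,\xi]\in\fn K_C$. Lift such a $\xi$ to $\fg_\rat$, and let $\varepsilon^2=0$. The field $(1-\varepsilon\xi)\phi(1+\varepsilon\xi)$ preserves $F_i$, with characteristic polynomial $c_{F_i}$ on it. Hence $c_{F_i}(\phi)\,\xi F_i=0$, and \eqref{kernel} gives $\xi\in\fp$. So $\xi$ is a collection of endomorphisms of the simple Higgs bundles $G_i$, which are scalars. Therefore every $v$ with $\rho(v)=0$ has the form $(a+[\gamma_q,\phi])_q$, with $a$ and $\gamma_q$ valued in $\fp$.

Now write $a=a_0+[\zeta,\phi]$, with $a_0\in H^0(U,\fb K_C)$ and $\zeta\in H^0(U,\fb')$. Replace $a$ by $a_0$. Add $\zeta$ to $\gamma_q$ for $q\in Q_0$, and project $\gamma_q$ to $\fb$ for $q=q_e$. This gives a preimage of $v$ in $V_0$ modulo $t$.

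Consequently, an element of $V_0'$ lies in $\im\cL$ as soon as its image under $\rho$ lies in
\[
\Lambda'=\rho(V_0'\cap\im\cL).
\]

\emph{Step 2: inner edges.}
Let $e=(i,i')$ and $q=q_e$. Let $\sigma\colon S'\to SK_C$ be the corresponding block of $\phi_q$. Take $\gamma\in\Hom(S,S')_\rat[[t]]$, placed at $q$. The only block of $\cL(\gamma)$ outside $\fb$ is the principal part of
\begin{equation}\label{lower}
\gamma\,\phi_S-\phi_{S'}\gamma+t(\alpha_i-\alpha_{i'})\gamma .
\end{equation}
The remaining blocks form an element of $V_0'$, whose image under $\rho$ is
\begin{equation}\label{transfer}
(\Res_q\tr\sigma\gamma)\,(\epsilon_{i'}-\epsilon_i).
\end{equation}
Diagonalize $\phi_S$ and $\phi_{S'}$ over the completed local ring. They have the same eigenvalues $y_1,y_2,\dots$, which are distinct at $q$. The operator \eqref{lower} multiplies the off-diagonal entries of $\gamma$ by units, and the diagonal entries by $t(\alpha_i-\alpha_{i'})$.

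Regularity of $\phi(q)$ passes to the subquotient formed by $S$ and $S'$. So $\sigma_{11}(q)\neq0$ at $t=0$. Let $x$ be a coordinate centered at $q$, and take $\gamma_{11}=1/x$, with all other entries zero. Since $\alpha_i-\alpha_{i'}$ vanishes at $q$, the expression \eqref{lower} has no pole. The residue in \eqref{transfer} is a unit. Hence $\epsilon_{i'}-\epsilon_i\in\Lambda'$.

Multiplication by $\alpha_i-\alpha_{i'}$ is surjective on principal parts. So for each $v\in\cP_q(\Hom(S,S')K_C)[[t]]$, we can make \eqref{lower} equal to $tv$. The remaining blocks lie in $\im\cL$, by \eqref{transfer}. Thus $tv\in\im\cL$.

\emph{Step 3: outer edges.}
Let $q\in Q_0$. The bundle $\fp_q/\fp$ is filtered by bundles $\Hom(G_i,G_{i'})$, where $G_i$ and $G_{i'}$ belong to different summands. So $\ad\phi$ is invertible on its generic fiber. Hence
\begin{equation}\label{Q0}
\cP_q(\fp_qK_C)[[t]]\subset V_0'+\im\cL .
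\end{equation}

Let $(i,i+1)$ be an outer edge. The resultant of the characteristic polynomials of $G_i$ and $G_{i+1}$ is a non-zero section of a positive power of $K_C$. It vanishes at some $q$, and necessarily $q\in Q_0$. Formulas \eqref{lower} and \eqref{transfer} hold there with $S=G_i$, $S'=G_{i+1}$ and $i'=i+1$.

At $t=0$, the operator \eqref{lower} is generically invertible and singular at $q$. On principal parts it is therefore surjective, and it kills some $\gamma_0$ with a simple pole. By surjectivity, $\gamma_0$ extends to a series $\gamma=\gamma_0+O(t)$ for which \eqref{lower} has no pole.

Use a local splitting compatible with the decomposition into summands. Then $\sigma=t\sigma_1$, where $\sigma_1$ is the $(i,i+1)$ block of $A_q$. This block does not enter \eqref{lower}, and different edges use different blocks. Choose it so that $\Res_q\tr\sigma_1\gamma_0\neq0$. Then $t(\epsilon_{i+1}-\epsilon_i)\in\Lambda'$.

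\emph{Conclusion.}
The graph is connected, so $t\Lambda\subset\Lambda'$, and hence $tV_0'\subset\im\cL$. Together with Step~2 and \eqref{Q0}, this gives $tV'\subset\im\cL$. In the indecomposable case there are no outer edges, so $\Lambda'=\Lambda$.
\end{proof}

\subsection{Construction of the quantization}

The last step is a formal implicit function argument of the type due to Tougeron \cite{T}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We first check that $(E_t,\phi_t)$ is generically simple. Let $\xi$ be a traceless endomorphism of it. By the residue theorem, the functional $v\mapsto\sum_q\Res_q\tr(\xi v_q)$ kills $\im\cL$. So it kills $tV'$. Thus $\xi$ is orthogonal to $\fp$, and is nilpotent. It also commutes with $\phi_t$, whose eigenvalues at the generic point are distinct because the $\alpha_i$ are distinct. Hence $\xi=0$.

Choose an $\SL$-connection $\nabla_U$ on $E|_U$ that preserves all the $\ker f_j(\phi)^a$. Near each $q\in Q$, choose a holomorphic $\SL$-connection $\nabla_q$ that preserves the subbundles defining $\fp_q^0$. For $(a,\gamma)\in tV$, let $\Phi(a,\gamma,\hbar)\in V'$ consist of the principal parts of
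\[
e^{\gamma_q}T_q\big(\hbar\nabla_U+\phi+tA+a\big)T_q^{-1}e^{-\gamma_q}-\hbar\nabla_q .
\]
If $\Phi=0$, then the operator in parentheses extends to a holomorphic $\hbar$-connection on the bundle glued by the $e^{\gamma_q}T_q$. We have
\[
\Phi=\cL(a,\gamma)+\hbar\tau+(\text{terms of degree at least $2$ in $a,\gamma,\hbar$}),\qquad \tau\in V_0'.
\]

Let $m=2$; if $(E,\phi)$ is indecomposable, we also allow $m=1$. Introduce a formal variable $u$, and set
\[
\hbar=t^mu,\qquad (a,\gamma)=t\sum_{j\ge1}u^jv_j,\qquad v_j\in V .
\]
After division by $t$, the equation $\Phi=0$ becomes
\[
\cL v_1=-t^{m-1}\tau,\qquad \cL v_j=tR_j\quad(j\ge2),
\]
where $R_j\in V'$ depends only on $v_1,\dots,v_{j-1}$. Lemma~\ref{lem:linear} solves these equations in turn. We obtain a formal family of $t^mu$-connections, which is the constant family $(E,\phi)$ modulo $t$.

Since $Z\to[Z/H]$ is smooth, the family lifts to a $\bC[[t,u]]$-point $x_0+tz(t,u)$ of $Z$, written in an affine chart. By Artin's theorem \cite{Art}, a formal solution of analytic equations can be approximated to any order by a convergent one. Apply this to the equations
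\[
x_0+tz\in Z,\qquad \hbar(x_0+tz)=t^mu .
\]
The formal solution lies generically in $Z^\circ$, by the first paragraph. So does a close enough approximation. Fix a small general $u\neq0$ and rescale $t$. This gives a generically simple local quantization of index $m$, and Proposition~\ref{prop:approx} gives one over $\mathbb A^1$.

We have proved the first assertion, and the existence of index $1$ in the indecomposable case. Suppose now that Weil's condition holds. Each indecomposable summand is the tensor product of a traceless Higgs bundle with trivial determinant and a rank one Higgs bundle $(M,\alpha)$ of degree $0$. The first factor has a quantization of index $1$. The second is quantized by $\alpha+\hbar\nabla_M$, for a holomorphic connection $\nabla_M$. Take the direct sum of the tensor products. On its determinant, the $\hbar$-connection is $\hbar(d+\alpha')$ with $\alpha'\in H^0(K_C)$. Subtracting $\hbar\alpha'/r$ gives an $\SL$-quantization of index $1$. The converse is Proposition~\ref{prop:Weil}.
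\end{proof}

\begin{cor}[rank two]\label{cor:rank2}
The least index of a quantization of an $\mathrm{SL}(2,\bC)$-Higgs bundle is $1$ if Weil's condition holds, and $2$ otherwise.
\end{cor}

\begin{proof}
A non-zero traceless $2\times2$ matrix is regular, so Theorem~\ref{thm:regular} covers $\phi\neq0$. Let $\phi=0$. If Weil's condition holds, then $E$ has a holomorphic $\mathrm{SL}(2,\bC)$-connection $\nabla$ \cite{At,W}, and we take $\hbar\nabla$. Otherwise apply Example~\ref{ex:zero} and Proposition~\ref{prop:Weil}.
\end{proof}

\section{A simple example in higher rank}\label{sect:example}

The regularity hypothesis in Theorem~\ref{thm:regular} cannot be removed from Weil's criterion. Fractional powers of $\hbar$ are needed even for some indecomposable Higgs bundles.

Let $r\ge3$. Choose line bundles $N$ and $L$ with
\[
\deg N<-(r-1)(g-1),\qquad \deg L=\deg N-(2g-1).
\]
Choose a stable bundle $P$ of rank $r-2$ with $\det P=(LN)^{-1}$. The line bundle $L^{-1}NK_C$ has degree $4g-3$. So it has a non-zero section $\phi_N$, which vanishes at some point $q$. The stable bundle $L^{-1}PK_C$ has slope greater than $2g-1$. So it has a section $\phi_P$ with $\phi_P(q)\neq0$. Define
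\begin{equation}\label{example}
B=N\oplus P,\qquad E=L\oplus B,\qquad \phi=(\phi_N,\phi_P)\colon L\longrightarrow B\otimes K_C,\qquad \phi|_B=0 .
\end{equation}

\begin{thm}[failure of Weil's criterion]\label{thm:example}
The $\SL$-Higgs bundle \eqref{example} is indecomposable, so it satisfies Weil's condition. It has no formal quantization with error $O(\hbar)$, of any index. In particular, it has no formal quantization of index $1$.
\end{thm}

\begin{proof}
The bundles $L,N,P$ are stable and have increasing slopes. So an endomorphism $\xi$ of $E$ is triangular, with scalars $a,b,c$ on the diagonal. If $\xi$ commutes with $\phi$, then
\[
b\phi_N=a\phi_N,\qquad c\phi_P+\xi'\phi_N=a\phi_P,
\]
where $\xi'\colon N\to P$ is a block of $\xi$. The first equation gives $a=b$. The second, evaluated at $q$, gives $a=c$. So every endomorphism is a scalar plus a nilpotent, and $(E,\phi)$ is indecomposable.

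Suppose that \eqref{MC} has a solution with $\beta$ and $\psi$ divisible by $\hbar=t^m$. Take $\partial$ to preserve $L$ and $B$. Denote by $\beta'$ and $\psi'$ the blocks in $\Hom(B,L)$. The same block of \eqref{MC} gives $\bar\partial\psi'\equiv0\bmod\hbar^2$. For degree reasons, $H^0(\Hom(B,L)\otimes K_C)=0$. So $\psi'$ is divisible by $\hbar^2$.

We now reverse the degeneration of a filtered flat bundle to its graded Higgs bundle \cite{S2}. Conjugate the flat connection
\[
\bar\partial+\beta+\partial+\hbar^{-1}(\phi+\psi)
\]
by the operator that is $\hbar^{-1}$ on $L$ and $1$ on $B$. This divides the $\Hom(B,L)$ blocks by $\hbar$ and multiplies the $\Hom(L,B)$ blocks by $\hbar$. The result has no pole at $t=0$. Its value there is a flat connection whose $(0,1)$-part is $\bar\partial+(\beta'/\hbar)|_{t=0}$. So there is a flat bundle $\mathcal V$ that is a holomorphic extension
\[
0\longrightarrow L\longrightarrow\mathcal V\longrightarrow B\longrightarrow0 .
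\]
In particular, $N^{-1}\subset\mathcal V^*$. This line bundle generates a flat subbundle of some rank $\ell\le r$, which has degree $0$. The Wronskian is a non-zero map from $N^{-\ell}K_C^{-\ell(\ell-1)/2}$ to the determinant of that subbundle. Hence $-\deg N\le(\ell-1)(g-1)$, contrary to the choice of $N$.
\end{proof}

By Theorem~\ref{thm:main}, the Higgs bundle \eqref{example} still has a quantization with error $O(\hbar^{1/2})$. Its spectral curve is $\eta^r=0$, which is also the semi-classical limit of the oper $\hbar\nabla^\hbar(0)$ of \cite{DM}. The need for fractional powers therefore depends on the Higgs bundle, and not only on its spectral curve.

\begin{thebibliography}{99}

\bibitem{Ar} Arinkin D., Moduli of connections with a small parameter on a curve, arXiv:math/0409373.

\bibitem{Art} Artin M., On the solutions of analytic equations, \emph{Invent. Math.} \textbf{5} (1968), 277--291.

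\bibitem{At} Atiyah M.F., Complex analytic connections in fibre bundles, \emph{Trans. Amer. Math. Soc.} \textbf{85} (1957), 181--207.

\bibitem{BGKP} Baranovsky V., Ginzburg V., Kaledin D., Pecharich J., Quantization of line bundles on Lagrangian subvarieties, \emph{Selecta Math.} \textbf{22} (2016), 1--25.

\bibitem{BD} Beilinson A., Drinfeld V., Quantization of Hitchin's integrable system and Hecke eigensheaves, preprint.

\bibitem{BF} Ben-Zvi D., Frenkel E., Geometric realization of the Segal--Sugawara construction, in \emph{Topology, Geometry and Quantum Field Theory}, London Math. Soc. Lecture Note Ser., Vol.~308, 2004, 46--97.

\bibitem{BCR} Bochnak J., Coste M., Roy M.-F., \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{CW} Collier B., Wentworth R., Conformal limits and the Bia{\l}ynicki-Birula stratification of the space of $\lambda$-connections, \emph{Adv. Math.} \textbf{350} (2019), 1193--1225, arXiv:1808.01622.

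\bibitem{CB} Crawley-Boevey W., Geometry of the moment map for representations of quivers, \emph{Compositio Math.} \textbf{126} (2001), 257--293.

\bibitem{DFKMMN} Dumitrescu O., Fredrickson L., Kydonakis G., Mazzeo R., Mulase M., Neitzke A., From the Hitchin section to opers through nonabelian Hodge, \emph{J. Differential Geom.} \textbf{117} (2021), 223--253.

\bibitem{DM} Dumitrescu O., Mulase M., Interplay between opers, quantum curves, WKB analysis, and Higgs bundles, \emph{SIGMA} \textbf{17} (2021), 036, arXiv:1702.00511.

\bibitem{E} Edmonds J., Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{F} Faltings G., Stable $G$-bundles and projective connections, \emph{J. Algebraic Geom.} \textbf{2} (1993), 507--568.

\bibitem{G} Gaiotto D., Opers and TBA, arXiv:1403.6137.

\bibitem{K} Kwong S.-H., Singular Lagrangians in the Hitchin moduli space and conformal limits, arXiv:2504.14472.

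\bibitem{P} Petit F., Quantization of spectral curves and DQ-modules, arXiv:1507.04315.

\bibitem{S1} Simpson C., The Hodge filtration on nonabelian cohomology, in \emph{Algebraic Geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math., Vol.~62, Part~2, 1997, 217--281.

\bibitem{S2} Simpson C., Iterated destabilizing modifications for vector bundles with connection, \emph{Contemp. Math.} \textbf{522} (2010), 183--206, arXiv:0812.3472.

\bibitem{T} Tougeron J.-C., \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{W} Weil A., G\'en\'eralisation des fonctions ab\'eliennes, \emph{J. Math. Pures Appl.} \textbf{17} (1938), 47--87.

\end{thebibliography}

\end{document}
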